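\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf A Morse function for isolated non-normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dimca and Libgober: if a divisor on an isolated complete intersection singularity of dimension $n+1\ge 3$ has normal crossings away from the origin, then the universal abelian cover of its complement is homotopically a bouquet of $n$-spheres. The connectivity is obtained from one Morse function on the complement of some coordinate hyperplanes in a sphere.
\end{abstract}

\section{Introduction}

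By the theorems of Milnor \cite{M} and Hamm \cite{H}, the Milnor fiber of an isolated hypersurface or complete intersection singularity is homotopically a bouquet of spheres. For a reducible divisor with normal crossings away from the origin, the space with this property is the universal abelian cover of the complement. This was proved by Libgober \cite{L1} when the ambient germ is smooth, and by Dimca and Libgober \cite[Theorem 3.2]{DL} when it is an isolated complete intersection singularity (ICIS).

These proofs, like their global variant in \cite{L2}, treat three questions separately. The fundamental group is shown to be abelian, by the L\^e--Saito theorem \cite{LS} or by Nori's method \cite{N}. Its action on the relevant higher homotopy groups is shown to be trivial. The homology of the complement is computed, by a Mayer--Vietoris spectral sequence or by an induction with Gysin sequences. The Hurewicz theorem then combines the answers. In the local case, the first two steps rest on local Zariski--Lefschetz theorems and the third on the connectivity theorems of Milnor and Hamm. The proof given here needs none of these steps and none of these theorems.

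We use the following notation. Let $(Y,0)\subset(\C^m,0)$ be a germ of pure dimension $n+1\ge 2$, smooth away from $0$. Let $D_1,\dots,D_r$, $r\ge1$, be Cartier divisors on it, with reduced equations $f_1,\dots,f_r$. Put $X=\bigcup D_i$, $M=Y\setminus X$ and $f=(f_1,\dots,f_r)$, all germs being represented in a small ball. As in \cite{L1} and \cite{DL}, normal crossings away from the origin means that the $D_i$ are smooth and meet transversally there:

\medskip
\noindent({\bf C}) At each $y\in Y\setminus\{0\}$, the differentials of those $f_i$ which vanish at $y$ are linearly independent on $T_yY$.
\medskip

In Section 2 we show that $f:M\to(\C^*)^r$ is $n$-connected when $Y$ is an ICIS. The idea is to embed $Y$ as the graph of $f$, so that the $D_i$ are cut out by coordinate hyperplanes. The complement $U$ of these hyperplanes in a sphere is homotopically a torus. We construct a flow which carries all of $U$ into $M$, except for a set of codimension at least $n+1$. In Section 3 we deduce the theorem of Dimca and Libgober, bounding the dimension by the Milnor fibration as they do. Section 4, which is not needed for that theorem, extends the argument to any isolated singularity.

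The techniques are classical. Morse theory for the logarithm of the norm of the equations goes back to Thom and Bott \cite{B}, and was applied to links in \cite[\S5]{M} and \cite{H}. Our vector field is built in the manner of \cite[\S\S3--5]{M}. After the graph embedding, the assertion to be proved is of local Zariski--Lefschetz type (cf.\ \cite{HL1}, \cite{HL2}, \cite{GM}), and we claim no novelty for it as a statement. Passing to a graph or a diagonal is familiar from the connectedness theorems \cite{FL}. Oka \cite{O} compares non-degenerate complete intersections with the ambient torus, and the homological step of \cite{L1} also adds variables at one point. Our contribution is the observation that all the connectivity reduces to a single statement about coordinate hyperplanes, together with an elementary proof of that statement.

\section{The map from the complement to a torus}

A map is called $n$-connected if it induces a bijection on $\pi_j$ for $j<n$ and a surjection on $\pi_n$. Besides basic Morse theory and transversality, we use two facts.

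\emph{Conic structure} (\cite{BV}, \cite{GM}). In a small closed ball, a pair of analytic germs is homeomorphic to the cone over the pair of its links, by a homeomorphism preserving the distance to $0$. In particular $M$ deformation retracts onto its intersection with the boundary sphere, and its homotopy type does not depend on the embedding.

\emph{Curve selection} (\cite{Lo}, cf.\ \cite[\S3]{M}). If $0$ is in the closure of a semianalytic set $A$, there is a real analytic arc $\gamma$ with $\gamma(0)=0$ and $\gamma(s)\in A$ for $s>0$.

\begin{thm}\label{torus}
If $(Y,0)$ is an ICIS and {\rm({\bf C})} holds, then $f:M\to(\C^*)^r$ is $n$-connected.
\end{thm}

\begin{proof}
Let $g=(g_1,\dots,g_{m-n-1})$ generate the ideal of $Y$, and extend $f$ to $(\C^m,0)$. For $z=(t,y)$ near $0$ in $\C^N=\C^r\times\C^m$ put
$$h(z)=(t-f(y),\,g(y))\in\C^k,\qquad p(z)=t_1\cdots t_r,\qquad \rho(z)=|z|^2 .$$
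Here $N-k=n+1$. We identify $Y$ with the graph $h^{-1}(0)$, so that $f_i=t_i$ on $Y$. For $I\subset\{1,\dots,r\}$ let $E_I\subset\C^N$ be the subspace where $t_i=0$ for all $i\in I$. By ({\bf C}), $dh_a:E_I\to\C^k$ is onto at each $a\ne0$ in $Y\cap E_I$.

For a small sphere $S$ about $0$ in $\C^N$ set
$$L=S\cap Y,\qquad U=S\setminus\{p=0\},\qquad M_0=L\cap U .$$
Then $M_0$ is a deformation retract of $M$. The projection $t:U\to(\C^*)^r$ restricts to $f$ on $M_0$. It is a homotopy equivalence, because $(\C^*)^r\times\C^m$ deformation retracts radially onto $U$. So we have to prove that \emph{the inclusion $M_0\subset U$ is $n$-connected.}

\medskip
\noindent{\it Step 1. The choice of the sphere.} For all $I$ and all $a\neq0$ in $E_I$ close enough to $0$:
\begin{itemize}
\item[(a)] if $h(a)=0$, then $(dh_a,d\rho_a):E_I\to\C^k\times\R$ is onto;
\item[(b)] if $h(a)\ne0$, then some $v\in E_I$ has $d\rho_a(v)>0$ and $d\log|h|_a(v)>0$.
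\end{itemize}
Indeed, the points where (a) fails form a semianalytic set, and so do those where (b) fails. Suppose that one of these sets accumulates at $0$, and select an arc $\gamma$ in it. An analytic function of $s$ which vanishes at $0$ and is positive for $s>0$ has positive derivative for small $s>0$. Hence $v=\gamma'(s)\in E_I$ has $d\rho(v)>0$. In the first case $dh(v)=0$, so (a) holds at $\gamma(s)$. In the second case $d|h|^2(v)>0$, so (b) holds at $\gamma(s)$. Either way we have a contradiction. We fix $S$ so small that (a) and (b) hold on it.

\medskip
\noindent{\it Step 2. A vector field.} There are a smooth map $\xi:U\to\C^N$ and constants $C,\eta>0$ such that
\begin{gather}
d\log|h|(\xi)=1\quad\text{on } U\setminus M_0,\label{one}\\
d\rho(\xi)\ge0,\quad\text{with equality where } |h|\le2\eta,\label{two}\\
|\xi|\le C|h|\quad\text{and}\quad \bigl|\,d\log|p|(\xi)\bigr|\le C|h|.\label{three}
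\end{gather}
These conditions are preserved by convex combinations, and $S$ is compact. By a finite partition of unity, it suffices to construct $\xi$ near each point $a\in S$. Let $I=\{i: t_i(a)=0\}$. We take $\xi$ with values in $E_I$. Then near $a$
$$d\log|p|(\xi)=\operatorname{Re}\sum_{i\notin I}\frac{dt_i(\xi)}{t_i}=O(|\xi|),$$
so the second bound in (\ref{three}) follows from the first.

If $h(a)=0$, then by (a) the map $(dh_z,d\rho_z)|_{E_I}$ has a real linear right inverse $R_z$ depending smoothly on $z$ near $a$. We put $\xi(z)=R_z(h(z),0)$. If $h(a)\ne0$, we take $v$ from (b) and put $\xi(z)=v/d\log|h|_z(v)$ on a small neighborhood of $a$, where $|h|$ is bounded away from $0$. In both cases (\ref{one})--(\ref{three}) hold for $C$ large and $\eta$ small.

\medskip
\noindent{\it Step 3. The Morse function.} Near $U\setminus M_0$ in $\C^N$ consider
$$\Phi=\log|h|-\delta\log|p|+\ell,$$
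where $\delta>0$ and $\ell$ is a real linear form. Let $\phi$ be its restriction to $U\setminus M_0$. By (\ref{one}) and (\ref{three}), if $\delta$ and $\ell$ are small then
\begin{equation}\label{four}
d\Phi(\xi)>0\quad\text{on }U\setminus M_0 .
\end{equation}
By Sard's theorem we can choose such an $\ell$ so that the critical points of $\phi$ are nondegenerate (\cite[Ch.~1, \S7]{GP}). We claim that \emph{every critical point $a$ of $\phi$ has $|h(a)|>2\eta$ and index at least $n+1$.}

Write $d\Phi_a=\lambda\,d\rho_a$ with $\lambda\in\R$. Evaluating on $\xi$ and using (\ref{two}) and (\ref{four}), we get $\lambda>0$ and $|h(a)|>2\eta$. The Hessian of $\phi$ at $a$ is the restriction to $T_aS$ of the Hessian $Q$ of $\Phi-\lambda\rho$. Consider the complex subspace
$$V=\{v\in\C^N:\ \langle v,a\rangle=0,\ \ dh_a(v)\in\C\,h(a)\}\subset T_aS,$$
where $\langle\ ,\ \rangle$ is the Hermitian product. It is given by $1+(k-1)$ linear equations, so $\dim_\C V\ge n+1$. The Levi form of $\log|h|$ is
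$$v\longmapsto\frac{|h|^2\,|dh(v)|^2-|\langle dh(v),h\rangle|^2}{2|h|^4},$$
which vanishes on $V$, while $\log|p|$ and $\ell$ are pluriharmonic. Since $Q(v)+Q(\sqrt{-1}\,v)$ is four times the Levi form of $\Phi-\lambda\rho$, we obtain
\begin{equation}\label{five}
Q(v)+Q(\sqrt{-1}\,v)=-4\lambda|v|^2\qquad(v\in V).
\end{equation}
If $\nu$ is the index of $Q|_V$, then $Q\ge0$ on a real subspace $P\subset V$ of dimension $2\dim_\C V-\nu$. By (\ref{five}), $Q$ is negative definite on $\sqrt{-1}\,P$. Hence $\nu\ge\dim_\C V\ge n+1$, as claimed.

\medskip
\noindent{\it Step 4. The flow.} Let $\beta:U\to[0,1]$ be smooth, equal to $1$ where $|h|\le\eta$ and to $0$ where $|h|\ge2\eta$. By (\ref{two}),
$$w=-\beta\,\xi-(1-\beta)\operatorname{grad}\phi$$
is a smooth tangent vector field on $U$. It equals $-\operatorname{grad}\phi$ near the critical points of $\phi$. By (\ref{four}), $d\phi(w)<0$ at all other points of $U\setminus M_0$.

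Let $T=U\cap\{|h|<\eta\}$. Along a trajectory $z(s)$ starting in $T$ we have $|h(z(s))|=e^{-s}|h(z(0))|$ by (\ref{one}). By (\ref{three}), the derivatives of $z(s)$ and of $\log|p(z(s))|$ are then bounded by $C\eta e^{-s}$. So the trajectory stays away from $\{p=0\}$, exists for all $s\ge0$, and converges to a point of $M_0$, uniformly in $z(0)$. The points of $M_0$ are fixed. Thus $M_0$ is a deformation retract of $T$.

Along a trajectory which never enters $T$, we have $|h|\ge\eta$ and $\phi$ is bounded above. Since $\delta>0$, it follows that $|p|$ is bounded away from $0$. Such a trajectory stays in a compact subset of $U\setminus M_0$, and therefore converges to a critical point of $\phi$. So the points which never reach $T$ lie in the stable manifolds of the critical points. There are at most countably many of these, and by Step 3 each has codimension at least $n+1$.

Now take a map $(D^j,\partial D^j)\to(U,T)$ of a disk of dimension $j\le n$. By transversality, after a small homotopy of maps of pairs it misses all the stable manifolds. The disk is compact, and $T$ is open and invariant under the forward flow, so the flow carries the whole disk into $T$ in finite time. Hence $T\subset U$ is $n$-connected, and so is $M_0\subset U$.
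\end{proof}

\begin{remark}
We did not use the linear independence of the factors of $p$. They may be replaced by the linear forms defining any central hyperplane arrangement in the target of $f$, provided that $f|_Y$ is transverse to all its edges away from $0$. The same proof shows that $f$ induces an $n$-connected map from the complement of the pulled-back arrangement to the complement of the linear one. This implies the homological comparison in \cite[Theorem 3.1]{DL}.
\end{remark}

\section{Homotopy type of the universal abelian cover}

We recall the fibration theorem, due to Milnor \cite[Theorems 4.8 and 5.1]{M} for smooth $Y$ and to Hamm \cite{H} in general. \emph{Let $u:(Y,0)\to(\C,0)$ be holomorphic, with $Y\setminus u^{-1}(0)$ smooth of pure dimension $n+1$, and let $L_Y$ be the link of $Y$. Then $u/|u|:L_Y\setminus u^{-1}(0)\to S^1$ is a locally trivial fibration whose fiber has the homotopy type of a CW complex of dimension at most $n$.} This involves no assertion about the connectivity of the fiber.

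\begin{thm}[Dimca--Libgober]\label{bouquet}
Let $(Y,0)$ be an ICIS of dimension $n+1\ge3$, and let $X=D_1\cup\dots\cup D_r$ be a union of Cartier divisors with normal crossings away from the origin. Then $\pi_1(M)=\Z^r$, and the universal abelian cover $\tilde M$ of $M=Y\setminus X$ is homotopy equivalent to a bouquet of $n$-spheres.
\end{thm}

\begin{proof}
Since $n\ge2$, Theorem \ref{torus} shows that $M$ is connected, $\pi_1(M)=\Z^r$, and $\pi_j(M)=0$ for $1<j<n$. So $\tilde M$ is the universal cover of $M$, and it is $(n-1)$-connected.

Let $F$ be the fiber of the above fibration for $u=f_1\cdots f_r$. Pulling the fibration back to $\R$ shows that $M$ has an infinite cyclic cover homotopy equivalent to $F$. As $\tilde M$ covers this space, it has the homotopy type of a CW complex of dimension at most $n$. Hence $H_n(\tilde M,\Z)$ is free and the higher homology vanishes. By the Hurewicz theorem, a basis of $H_n(\tilde M,\Z)$ is represented by a map $\bigvee S^n\to\tilde M$. This map is a homology isomorphism between simply connected spaces, so it is a homotopy equivalence by Whitehead's theorem.
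\end{proof}

\section{Divisors on arbitrary isolated singularities}

In this section $Y$ need not be a complete intersection. We write $Y^*=Y\setminus\{0\}$, a space homotopy equivalent to $L_Y$.

\begin{thm}\label{general}
If {\rm({\bf C})} holds, then the map $M\to(\C^*)^r\times Y^*$, $y\mapsto(f(y),y)$, is $n$-connected.
\end{thm}

\begin{proof}
We repeat the proof of Theorem \ref{torus} in $W=\C^r\times Y$ instead of $\C^N$. Take $h=t-f(y)$, so that $k=r$ and $\dim W-k=n+1$. Replace $|p|$ by $q=|t_1\cdots t_r|\,|y|$. Now $S=W\cap\{\rho=\epsilon^2\}$ is compact and $U=S\cap\{q>0\}$ is a manifold. The conic structure of $Y$ identifies $U$ with $\{t\in(\C^*)^r:|t|<\epsilon\}\times L_Y$, and shows that $U\subset(\C^*)^r\times Y^*$ is a homotopy equivalence. So again it suffices to show that $M_0\subset U$ is $n$-connected.

Step 1 applies to the manifolds $E_I=\{t: t_i=0\text{ for }i\in I\}\times Y^*$, with vectors taken in $T_aE_I$.

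In Step 2 the field $\xi$ is tangent to $W$. Near a point of $S$ with $y\ne0$, a holomorphic chart of $Y$ makes $E_I$ linear and the construction is unchanged. The extra term $d\log|y|(\xi)$ is $O(|\xi|)$ there. At a point $a=(t^0,0)$ of $S$ we have $h(a)=t^0\ne0$, and we use the constant vector $v=(t^0,0)$. It is tangent to $W$, it annihilates $|y|$ and the $t_i$ vanishing at $a$, and it satisfies the inequalities of (b). So $\xi=v/d\log|h|(v)$ has the properties (\ref{one})--(\ref{three}) near $a$.

In Step 3 we take $V$ inside $T_aW$ and compute the Hessian and the Levi forms in a holomorphic chart of $W$. Since $\log q$ is plurisubharmonic, (\ref{five}) holds with $\le$ in place of $=$, which suffices for the index bound. Step 4 is unchanged, because the sets $S\cap\{q\ge c\}$, $c>0$, are compact subsets of $U$.
\end{proof}

\begin{cor}\label{product}
Assume {\rm({\bf C})}, $n\ge2$, and that $L_Y$ is connected. Then $\pi_1(M)\cong\Z^r\times\pi_1(L_Y)$, and $\pi_j(M)\cong\pi_j(L_Y)$ for $1<j<n$. If $L_Y$ is $(n-1)$-connected, then $\tilde M$ is homotopy equivalent to a bouquet of $n$-spheres.
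\end{cor}

\begin{proof}
The isomorphisms are given by Theorem \ref{general}. The last assertion follows from them as in the proof of Theorem \ref{bouquet}.
\end{proof}

In particular the kernel of $\pi_1(M)\to\pi_1(L_Y)$, shown to be central in \cite[Theorem 2.1]{DL}, is a direct factor $\Z^r$. Germs with $(n-1)$-connected link are the setting adopted for isolated non-normal crossings in \cite{L3}. Some hypothesis on the link is necessary.

\begin{example}
Let the quaternion group $G\subset SU(2)$ act diagonally on $\C^4=\C^2\oplus\C^2$. The action is free away from $0$, so $Y=\C^4/G$ has an isolated singularity and $\pi_1(L_Y)=G$. If $X$ is a generic hyperplane section through the origin, then $\pi_1(M)\cong\Z\times G$ by Corollary \ref{product}. Hence $\pi_1(\tilde M)\cong[G,G]=\Z/2$, and $\tilde M$ is not simply connected.
\end{example}

\begin{thebibliography}{HL2}

\bibitem[B]{B} R. Bott, On a theorem of Lefschetz, Michigan Math. J. 6 (1959), 211--216.

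\bibitem[BV]{BV} D. Burghelea and A. Verona, Local homological properties of analytic sets, Manuscripta Math. 7 (1972), 55--66.

\bibitem[DL]{DL} A. Dimca and A. Libgober, Local topology of reducible divisors, arXiv:math/0303215.

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, Connectivity and its applications in algebraic geometry, Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem[GM]{GM} M. Goresky and R. MacPherson, Stratified Morse Theory, Springer, 1988.

\bibitem[GP]{GP} V. Guillemin and A. Pollack, Differential Topology, Prentice-Hall, 1974.

\bibitem[H]{H} H. Hamm, Lokale topologische Eigenschaften komplexer R\"aume, Math. Ann. 191 (1971), 235--252.

\bibitem[HL1]{HL1} H. Hamm and L\^e D\~ung Tr\'ang, Un th\'eor\`eme de Zariski du type de Lefschetz, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 317--355.

\bibitem[HL2]{HL2} H. Hamm and L\^e D\~ung Tr\'ang, Local generalizations of Lefschetz--Zariski theorems, J. Reine Angew. Math. 389 (1988), 157--189.

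\bibitem[LS]{LS} L\^e D\~ung Tr\'ang and K. Saito, The local $\pi_1$ of the complement of a hypersurface with normal crossings in codimension 1 is abelian, Ark. Mat. 22 (1984), 1--24.

\bibitem[L1]{L1} A. Libgober, Isolated non-normal crossings, arXiv:math/0211264.

\bibitem[L2]{L2} A. Libgober, Homotopy groups of complements to ample divisors, arXiv:math/0404341.

\bibitem[L3]{L3} A. Libgober, Non vanishing loci of Hodge numbers of local systems, arXiv:math/0701597.

\bibitem[Lo]{Lo} S. \L ojasiewicz, Ensembles semi-analytiques, IHES notes, 1965.

\bibitem[M]{M} J. Milnor, Singular Points of Complex Hypersurfaces, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[N]{N} M. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 305--344.

\bibitem[O]{O} M. Oka, On the topology of full non-degenerate complete intersection variety, Nagoya Math. J. 121 (1991), 137--148.

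\end{thebibliography}

\end{document}
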